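\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hC}{\hat{\mathbb{C}}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calG}{\mathcal{G}}

\title{The Schwarzian octahedron recurrence (dSKP equation):\\
explicit solutions from Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

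\begin{document}
\maketitle

\begin{abstract}
Affolter, de Tili\`ere and Melotti expressed the solution of the dSKP recurrence,
with initial data on an arbitrary stepped surface, as a ratio of two partition
functions of oriented dimers. We give a short proof of their theorem that uses
neither local moves nor infinite completions. The maximal minors of one Kasteleyn
matrix, suitably normalized, are affine functions of a parameter. Menelaus' theorem
carries these functions from the initial surface up to the point where the solution
is wanted. There they yield a linear equation for the solution, whose two
coefficients are the two partition functions. The exponents in the normalizing
factor turn out to be ranks of matrices.
\end{abstract}

\section{Introduction}

The discrete Schwarzian KP equation, or dSKP equation, goes back
to~\cite{NCWQ84,DN91}. It is an algebraic form of Menelaus' theorem~\cite{KS02},
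and it drives many discrete geometric systems~\cite{AdTM22b}. Its unknown is a
function $x$ from the lattice
\[
  \calL=\{(i,j,k)\in\Z^3 : i+j+k \text{ is even}\}
\]
to $\hC=\C\cup\{\infty\}$. Each $o\in\Z^3\setminus\calL$ is the center of an
octahedron with vertices $o\pm e_1$, $o\pm e_2$, $o\pm e_3$ in $\calL$. Writing
$x_{\pm e_m}=x(o\pm e_m)$, the \emph{dSKP recurrence} requires that on each
octahedron
\begin{equation}\label{eq:dskp}
  \frac{(x_{-e_3}-x_{e_2})(x_{-e_1}-x_{e_3})(x_{-e_2}-x_{e_1})}
       {(x_{e_2}-x_{-e_1})(x_{e_3}-x_{-e_2})(x_{e_1}-x_{-e_3})}=-1 .
\end{equation}

Generic values $a$ on a stepped surface in $\calL$ determine $x(p)$ at every point
$p$ above that surface. For the ordinary octahedron recurrence, Speyer~\cite{Spe07}
solved the same initial value problem with dimers on a planar bipartite graph $G_p$
whose faces carry the initial values. The Schwarzian counterpart is the main theorem
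of Affolter, de Tili\`ere and Melotti. We state it informally here, and precisely as
Theorem~\ref{thm:main}.

\begin{theorem}[{\cite[Theorems 1.1 and 3.4]{AdTM22a}}]\label{thm:intro}
For any stepped surface and any point $p$ above it, a solution of the dSKP
recurrence with initial data $a$ satisfies
\[
  x(p)=C(G_p,a)\,\frac{Z(G_p,a^{-1},\varphi)}{Z(G_p,a,\varphi)},
\]
where $Z$ is the partition function of oriented dimers for a Kasteleyn orientation
$\varphi$, and $C$ is an explicit monomial.
\end{theorem}

The only earlier proof we know is that of~\cite{AdTM22a}, which follows Speyer's
method. It replaces $G_p$ by an infinite graph, with partition functions taken
relative to a reference matching, and compares the normalizations on the two graphs.
It then checks that the ratio is invariant under vertex contractions and spider
moves, transfers this to infinite graphs, and concludes by deforming the surface.

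In the proof below the graph stays fixed, and no two partition functions are ever
compared. Up to a common sign, the denominator in Theorem~\ref{thm:intro} is a
determinant $D(a)$, and we call the numerator $N(a)$. There are two steps.
\begin{enumerate}
\item We border the Kasteleyn matrix with one more column and give the faces the
weights $1/(a_f-s)$. Once denominators are cleared, the maximal minors are
\emph{affine} functions $\ell_b(s)$ indexed by the black vertices, and those around
a face $f$ agree at $s=a_f$. Along one side of $G_p$ the boundary condition is
$N(a)-sD(a)$, and along the opposite side it is $0$. This step does not involve the
recurrence.
\item Equation~\eqref{eq:dskp} is the condition for such a family of affine
functions to extend across an octahedron. The two boundary conditions then climb two
opposite sides of the cone with apex $p$. They meet at $p$, where they give
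$N(a)-x(p)D(a)=0$.
\end{enumerate}

\begin{example}
When $p$ is one step above the surface, $G_p$ is a square. Let $a_0$ be the weight
inside it and $a_1,\dots,a_4$ the weights around it, in cyclic order. Then
$D(a)=(a_0-a_2)(a_0-a_4)-(a_0-a_1)(a_0-a_3)$, and the minor that omits the added
column is, after normalization,
\[
  \frac{(a_0-a_2)(a_0-a_4)(a_1-s)(a_3-s)-(a_0-a_1)(a_0-a_3)(a_2-s)(a_4-s)}{a_0-s}.
\]
The numerator vanishes at $s=a_0$, so this is an affine function of $s$, with slope
$-D(a)$. Its root is $x(p)$.
\end{example}

Several ingredients come from earlier work. The link between~\eqref{eq:dskp} and
Menelaus' theorem is due to Konopelchenko and Schief~\cite{KS02}. The object built in
the second step is a piece of a planar \emph{Desargues map} in the sense of
Doliwa~\cite{Dol10,Dol11}, and the coordinates of such maps are known to satisfy
dSKP~\cite{DK19,AGGR26}. Kernel vectors of Kasteleyn matrices are tied to geometric
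configurations in~\cite{AGPR19,KLRR22}. The graph $G_p$ and the basic facts about its
shape are Speyer's~\cite{Spe07}; see also~\cite{Hen07} for the three-dimensional
picture. Closest to our first step is~\cite[Section 5.1]{AdTM22a}. For the Aztec
diamond, the authors add two black vertices as we do, and they rewrite the ratio in
terms of a matrix that encodes our agreement conditions. To connect that expression
with the recurrence, however, they rely on Theorem~\ref{thm:intro}. What we add is
the observation that the minors of the first step solve the linear problem of the
second, for every stepped surface. The only result we quote is Kasteleyn's theorem.

\subsection*{Plan of the paper}
Section~\ref{sec:setup} fixes notation and describes the boundary of $G_p$. In
Section~\ref{sec:solution} we state the theorem precisely, carry out the two steps,
and conclude.

\section{The dSKP recurrence \& the crosses-and-wrenches graph}\label{sec:setup}

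Sections~\ref{sec:def} and~\ref{sec:graph} contain the definitions, which are those
of~\cite{Spe07,AdTM22a}. Section~\ref{sec:boundary} proves the elementary facts about
$G_p$ that we need.

\subsection{Definition}\label{sec:def}

A \emph{height function} is a map $h:\Z^2\to\Z$ that changes by $\pm1$ between
neighbors, has its graph $\calI=\{(i,j,h(i,j))\}$ inside $\calL$, and satisfies
$h(i,j)+|i|+|j|\to\infty$ as $|i|+|j|\to\infty$. Let $\calU$ be the set of points of
$\calL$ strictly above $\calI$. The \emph{initial data} of $x$ are the values
$a_f=x(f)$ for $f\in\calI$. The \emph{lower neighbors} of $q\in\calL$ are
$q-e_3\pm e_1$ and $q-e_3\pm e_2$. Since $h$ changes by $\pm1$,
\begin{equation}\label{eq:lower}
  \begin{aligned}
  &\text{the lower neighbors of a point of $\calU$ are in $\calU\cup\calI$,}\\
  &\text{the lower neighbors of a point of $\calI$ are not in $\calU$.}
  \end{aligned}
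\end{equation}

Fix $p\in\calU$. After a translation we assume throughout that $p=(0,0,0)$. Put
\[
  \lambda(i,j,k)=k+|i|+|j|,\qquad \calC=\{q\in\calL:\lambda(q)\le0\}.
\]
The function $\lambda$ is even on $\calL$. The set $\calC$ is the cone with apex $p$,
and $\calU\cap\calC$ is finite.

The left side of~\eqref{eq:dskp} is invariant under M\"obius transformations, which
gives it a meaning when some values are infinite. For it to equal $-1$, none of the
six differences may vanish. So for finite values, \eqref{eq:dskp} implies
\begin{equation}\label{eq:cleared}
  \begin{gathered}
  x_{e_1}\ne x_{-e_2},\qquad x_{e_2}\ne x_{-e_1},\\
  (x_{e_1}-x_{-e_3})\,\frac{x_{e_3}-x_{-e_2}}{x_{e_1}-x_{-e_2}}
  =(x_{e_2}-x_{-e_3})\,\frac{x_{e_3}-x_{-e_1}}{x_{e_2}-x_{-e_1}} .
  \end{gathered}
\end{equation}
This is all we will use, and only on octahedra whose \emph{top} $o+e_3$ is in
$\calU\cap\calC$.

\subsection{Crosses and wrenches}\label{sec:graph}

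Speyer's planar graph $\calG$ has one face for each point of $\calI$, drawn around
the projection of that point to $\Z^2$. We identify a face with the point and with
its projection. Faces that are neighbors in $\Z^2$ share an edge. The four faces at
the corners of a unit square meet inside it in one of two ways.
\begin{itemize}
\item If each diagonal joins faces of equal height, they meet at a vertex of degree
four, a \emph{cross}.
\item Otherwise the heights are $k,k$ on one diagonal and $k-1,k+1$ on the other.
The two faces of height $k$ then share an edge, the \emph{handle} of a \emph{wrench},
whose ends have degree three.
\end{itemize}

Each unit cube of $\Z^3$ contains four points of $\calL$, which form a
\emph{tetrahedron}. Call \emph{black} the tetrahedra
\[
  \{u,\ u+e_1+e_2,\ u+e_1+e_3,\ u+e_2+e_3\},\qquad u\in\calL,
\]
and call the others \emph{white}. This is a checkerboard coloring of the cubes. By
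the two cases above, the faces around a vertex of $\calG$ belong to one tetrahedron.
Conversely, if a tetrahedron has at least three points in $\calI$, then those points
are the faces around a vertex. We give each vertex the color of its tetrahedron. The
ends of an edge lie in cubes with a common side, so they have opposite colors.

A face $f$ is \emph{inner} if $\lambda(f)<0$. The graph $G=G_p=(V,E)$ consists of the
vertices and edges of the inner faces. A face that borders an edge of $G$ without
being inner is \emph{open}. We write $F^i$ and $F^o$ for the sets of inner and open
faces, $F$ for their union, and $d(f)$ for the number of edges of $G$ that border
$f$. The sets of white and black vertices of $G$ are $W$ and $B$.

\subsection{The boundary of the graph}\label{sec:boundary}

Denote the four closed quadrants of the plane by NE, NW, SW, SE. A vertex of $\calG$
lies in exactly one of them. A \emph{boundary vertex} is a vertex of $G$ incident to
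an edge of $\calG$ that is not in $G$. Distances to the origin are measured by
$|i|+|j|$.

Across a handle, the height is unchanged and this distance changes by $0$ or $\pm2$.
Across any other edge, both change by $\pm1$. Hence, for faces $f,g$ that share an
edge,
\begin{equation}\label{eq:mono}
  \lambda(g)<\lambda(f)\ \Longrightarrow\
  \text{$g$ is strictly closer to the origin than $f$, and $\lambda(g)=\lambda(f)-2$.}
\end{equation}
In particular, $\lambda=0$ on open faces.

\begin{lemma}\label{lem:boundary}\leavevmode
\begin{enumerate}
\item The graph $G$ is finite and connected, and its bounded faces are the inner
faces.
\item Boundary vertices are black in {\rm NE} and {\rm SW}, and white in {\rm NW} and
{\rm SE}.
\item Each of the four half-axes carries exactly one open face, which borders one
edge of $G$. Every other open face borders exactly two edges of $G$, and they are
consecutive.
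\end{enumerate}
\end{lemma}

\begin{proof}
1. The inner faces are finite in number, and the face at the origin is one of them.
By~\eqref{eq:mono}, a walk in $\Z^2$ from an inner face towards the origin meets only
inner faces, and a walk from any other face away from the origin meets none.

2. Above a quadrant, $\lambda$ is a linear form $k\pm i\pm j$, and it takes two
values on each tetrahedron. For $k+i+j$ and $k-i-j$, the smaller value is taken once
on black tetrahedra and three times on white ones. For the other two forms the colors
are exchanged. A boundary vertex lies on a face with $\lambda<0$ and on two faces
with $\lambda\ge0$, so on its tetrahedron the smaller value is taken once.

3. By~\eqref{eq:mono}, the inner faces adjacent to an open face $f$ are closer to the
origin. If $f$ is on a half-axis, the only candidate is the preceding face on that
half-axis, and the first claim follows. Otherwise, by symmetry, let $f=(i,j)$ with
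$i,j>0$. The candidates are $(i-1,j)$, $(i,j-1)$ and $(i-1,j-1)$. As $\lambda(f)=0$,
each of the first two is inner exactly when it is lower than $f$. The third shares an
edge with $f$ exactly when the first two have different heights, and it is then
inner. Since $f$ is open, one or both of the first two are lower than $f$, and either
case gives two consecutive edges.
\end{proof}

Define
\[
  r_f=\tfrac12 d(f)-1\quad(f\in F^i),\qquad
  r_f=\lceil\tfrac12 d(f)\rceil=1\quad(f\in F^o).
\]
We have $\sum_{f\in F}d(f)=2|E|$, and exactly four open faces have odd degree. So
Euler's formula $|V|-|E|+|F^i|=1$ gives
\begin{equation}\label{eq:euler}
  \sum_{f\in F}r_f=|E|-|F^i|+2=|V|+1 .
\end{equation}

The next lemma will show that the denominator in the theorem is not identically zero.
A \emph{row} is the set of faces with a given second coordinate.

\begin{lemma}\label{lem:rows}
Exactly one perfect matching of $G$ uses only edges that separate faces of different
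rows. In particular $|W|=|B|$.
\end{lemma}

\begin{proof}
In $\calG$ these edges form disjoint infinite paths, one between any two consecutive
rows. Every vertex of $G$ is on such an edge of $G$: of the two edges of an inner
face at that vertex, at most one separates two faces of the same row.

Consider the path between rows $j$ and $j+1$, where $j\ge0$ by symmetry.
By~\eqref{eq:mono}, one of its edges is in $G$ if and only if the face it borders in
row $j$ is inner. The inner faces of row $j$, if there are any, form an interval
containing $(0,j)$. So the edges in $G$ form a subpath from a boundary vertex in NW
to a boundary vertex in NE. Its ends have opposite colors by
Lemma~\ref{lem:boundary}, so it has exactly one perfect matching.
\end{proof}

From now on $n=|W|=|B|$, so the sum~\eqref{eq:euler} equals $2n+1$.

\section{dSKP: the oriented dimer solution}\label{sec:solution}

We state the theorem in Section~\ref{sec:statement}. The affine functions are
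constructed in Section~\ref{sec:minors} and propagated in
Section~\ref{sec:propagation}. Section~\ref{sec:proof} puts the two together.

\subsection{Definitions and main theorem}\label{sec:statement}

For a directed edge $\vec e$, let $f(\vec e)$ be the face on its right. A
\emph{Kasteleyn orientation} assigns signs $\varphi_{(w,b)}=-\varphi_{(b,w)}$ to the
directed edges of $G$, so that $\prod_{wb\in\partial f}\varphi_{(w,b)}=(-1)^{d(f)/2+1}$
for each inner face $f$. An \emph{oriented dimer configuration} is a perfect matching
of $G$ with a direction chosen on each of its edges. Summing over these
configurations, set
\[
  Z(G,a,\varphi)=\sum_{\vec{\mathsf M}}\ \prod_{\vec e\in\vec{\mathsf M}}
     \varphi_{\vec e}\;a_{f(\vec e)} .
\]

\begin{definition}[\cite{AdTM22a}]
The \emph{ratio function of oriented dimers} is
\[
  Y(G,a)=C(G,a)\,\frac{Z(G,a^{-1},\varphi)}{Z(G,a,\varphi)},\qquad
  C(G,a)=(\sqrt{-1})^{|V|}\prod_{f\in F}a_f^{\,r_f}.
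\]
\end{definition}

Let $K(a)$ be the $W\times B$ matrix with entry $a_{f(w,b)}-a_{f(b,w)}$ for each edge
$wb$ of $G$, and zeros elsewhere. Kasteleyn's theorem~\cite{Kas67} says that there is
a sign $\epsilon$ such that, for all edge weights $\nu$, the sum over perfect
matchings $\sum_{\mathsf M}\prod_{wb\in\mathsf M}\nu_{wb}$ equals
$\epsilon\det(\varphi_{(w,b)}\nu_{wb})$. Adding up the two directions of each edge
shows that $Z$ is this sum for $\nu_{wb}=\varphi_{(w,b)}K(a)_{w,b}$. Hence
$Z(G,a,\varphi)=\epsilon\det K(a)$, as noted in~\cite[Proposition~3.2]{AdTM22a}.
Therefore $Y=N/D$, where
\begin{equation}\label{eq:ND}
  D(a)=\det K(a),\qquad N(a)=(-1)^n D(a^{-1})\prod_{f\in F}a_f^{\,r_f}.
\end{equation}

Lemma~\ref{lem:rank} will show that $D$ has degree at most $r_f$ in $a_f$. So $N$ is
also a polynomial, with the same bounds. To evaluate $Y$ at $a\in\hC^F$, homogenize
$N$ and $D$ to degree $r_f$ in each $a_f$. Then $Y(G,a)\in\hC$ is \emph{defined}
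unless both vanish.

\begin{theorem}\label{thm:main}
Let $h$ be a height function and $p\in\calU$. Then $D$ is not the zero polynomial,
and every solution $x:\calL\to\hC$ of the dSKP recurrence, with initial data $a$,
satisfies
\[
  x(p)=Y(G_p,a)
\]
whenever the right side is defined. If $x$ takes finite values, then
$N(a)=x(p)D(a)$, even when $D(a)=0$.
\end{theorem}

\subsection{Minors of the Kasteleyn matrix}\label{sec:minors}

Add two black vertices $b_+,b_-$, and put $\hat B=B\cup\{b_+,b_-\}$. Consider an edge
of $\calG$ that is not in $G$ but has its white end $w$ in $W$. By
Lemma~\ref{lem:boundary}, $w$ is in NW or in SE. We replace the black end of this
edge by $b_+$ in the first case and by $b_-$ in the second.

For each face $f$, define a $W\times\hat B$ matrix $K_f$ by its action on
$\xi\in\C^{\hat B}$:
\[
  (K_f\,\xi)_w=
  \begin{cases}
    \xi_b-\xi_{b'} & \text{if $w$ lies on $f$,}\\
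    0 & \text{otherwise.}
  \end{cases}
\]
Here $wb$ and $wb'$ are the two edges of $f$ at $w$, with $f$ on the right of
$(w,b)$. If neither edge is in $G$ then $b=b'$, so $K_f=0$ for $f\notin F$. Every
edge has one face on each side, and therefore
\begin{equation}\label{eq:sum}
  \sum_{f\in F}K_f=0,\qquad
  \text{the columns of $\sum_{f\in F}a_fK_f$ indexed by $B$ form $K(a)$.}
\end{equation}

For $f\in F$, let $B_f$ consist of the black ends of the edges of $G$ that border
$f$, together with $b_+$ if $f$ is an open face in NW, and with $b_-$ if $f$ is an
open face in SE.

\begin{lemma}\label{lem:rank}
Let $f\in F$. Then $K_f\,\xi=0$ if and only if $\xi$ is constant on $B_f$. Moreover,
$K_f$ has rank $r_f$, and every minor of $\sum_g y_gK_g$ has degree at most $r_f$ in
$y_f$.
\end{lemma}

\begin{proof}
For an inner face the first claim is clear, and $|B_f|=d(f)/2$. An open face borders
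a path of one or two edges of $G$, whose ends are boundary vertices. We apply
Lemma~\ref{lem:boundary}. If $f$ is in NW or SE, axes included, this path has a
single black vertex $b$, and its white vertices are ends lying in that quadrant. The
nonzero rows of $K_f$ then compare $\xi_b$ with $\xi_{b_+}$ or $\xi_{b_-}$,
respectively. For any other open face the path is black, white, black, and the only
nonzero row compares its two ends.

In all cases the first claim holds and $|B_f|=r_f+1$, so the rank is $r_f$. Finally,
expand a minor by linearity in each row. A term that takes more than $r_f$ rows from
$K_f$ vanishes.
\end{proof}

\begin{proposition}\label{prop:minors}
For every $a\in\C^F$ there are affine functions $\ell_b:\C\to\C$, $b\in\hat B$, such
that
\begin{enumerate}
\item $\ell_{b_-}(s)=0$ and $\ell_{b_+}(s)=N(a-s)=N(a)-sD(a)$;
\item for each $f\in F$, the value $\ell_b(a_f)$ is the same for all $b\in B_f$.
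\end{enumerate}
\end{proposition}

\begin{proof}
Treat $s$ and the $a_f$ as indeterminates, and let
\[
  M(s)=\sum_{f\in F}\frac{K_f}{a_f-s}.
\]
Without its column $b_-$, this matrix has size $n\times(n+1)$. For $b\ne b_-$, let
$m_b(s)$ be the maximal minor obtained by also deleting column $b$, and put
$m_{b_-}=0$. By Cramer's rule, we can give signs to these minors so that
$M(s)\,m(s)=0$ and $m_{b_+}(s)=D\bigl((a-s)^{-1}\bigr)$. Set
\[
  \ell_b(s)=(-1)^n\,m_b(s)\prod_{f\in F}(a_f-s)^{r_f}.
\]
By Lemma~\ref{lem:rank}, this is a polynomial in $s$ and $a$. By~\eqref{eq:ND},
$\ell_{b_+}(s)=N(a-s)$.

As $s\to\infty$ we have $(a_f-s)^{-1}=-s^{-1}-a_fs^{-2}+O(s^{-3})$.
So~\eqref{eq:sum} and~\eqref{eq:euler} give
\[
  M(s)=-s^{-2}\sum_{f\in F}a_fK_f+O(s^{-3}),\qquad
  \prod_{f\in F}(a_f-s)^{r_f}=-s^{2n+1}+O(s^{2n}).
\]
Hence $\ell_b(s)=O(s)$ for every $b$, and $\ell_{b_+}(s)=-sD(a)+O(1)$. This proves
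that the $\ell_b$ are affine in $s$, and it proves the first point.

For the second point, multiply $M(s)\,\ell(s)=0$ by $a_f-s$ and put $s=a_f$. What
remains is $K_f\,\ell(a_f)=0$, and Lemma~\ref{lem:rank} applies. Both points are
polynomial identities in $a$, so they hold for all $a\in\C^F$.
\end{proof}

\subsection{Propagation through the cone}\label{sec:propagation}

Let $\Omega=F\cup(\calU\cap\calC)$. If $q\in\calU\cap\calC$, then all vertices of the
octahedron with top $q$ are in $\Omega$. Indeed, they lie in $\calC$ and,
by~\eqref{eq:lower}, in $\calU\cup\calI$. Those in $\calI$ are equal or adjacent to
the face vertically below $q$, which is inner.

In this subsection, $x:\Omega\to\C$ satisfies~\eqref{eq:cleared} on each of these
octahedra. We say that a function $\psi$ is \emph{affine on} a set $S\subset\Omega$
if $\psi=\ell\circ x$ on $S$ for some affine function $\ell:\C\to\C$. Four triangles
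of the octahedron with center $o$ belong to black tetrahedra:
\begin{align*}
  \text{the \emph{lower triangles}}\quad
    &\{o-e_3,\ o+e_1,\ o+e_2\},\quad \{o-e_3,\ o-e_1,\ o-e_2\},\\
  \text{the \emph{upper triangles}}\quad
    &\{o+e_3,\ o+e_1,\ o-e_2\},\quad \{o+e_3,\ o-e_1,\ o+e_2\}.
\end{align*}
By~\eqref{eq:cleared}, $x$ takes distinct values at the two lower points of an upper
triangle. The following is Menelaus' theorem for the plane points $(x,\psi)$;
compare~\cite{KS02,DK19}.

\begin{lemma}\label{lem:menelaus}
If $\psi$ is affine on each of the two lower triangles, then $\psi(o+e_3)$ can be
chosen so that $\psi$ is affine on each of the two upper triangles.
\end{lemma}

\begin{proof}
Subtracting an affine function of $x$, we may assume that $\psi=0$ on the second
lower triangle. Then $\psi=c\,(x-x_{-e_3})$ on the first, for some $c\in\C$. The
values of $\psi(o+e_3)$ required by the two upper triangles are $c$ times the two
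sides of the equation in~\eqref{eq:cleared}.
\end{proof}

\begin{proposition}\label{prop:propagation}
Let $a_f=x(f)$ for $f\in F$. If affine functions $(\ell_b)_{b\in\hat B}$ satisfy the
second point of Proposition~\ref{prop:minors}, then
$\ell_{b_+}(x(p))=\ell_{b_-}(x(p))$.
\end{proposition}

\begin{proof}
For $f\in F$, let $\psi(f)$ be the common value of $\ell_b(a_f)$, $b\in B_f$. A black
vertex $b$ on an inner face $u$ belongs to $B_f$ for $f=u$ and for the two faces next
to $u$ around $b$. Therefore
\begin{equation}\label{eq:start}
  \text{$\psi$ is affine on any such triple of faces.}
\end{equation}

We extend $\psi$ to $\calU\cap\calC$ one point at a time, by increasing height, so
that it is affine on the upper triangles of each octahedron reached. Let $q$ be the
next point. By Lemma~\ref{lem:menelaus}, it is enough to check that $\psi$ is affine
on each lower triangle $\{u,v,v'\}$ of the octahedron with top $q$. Here $u=q-2e_3$,
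so $\lambda(u)<0$. Let $u'$ be the fourth point of the black tetrahedron containing
this triangle. Both $u$ and $u'$ are lower neighbors of both $v$ and $v'$.
\begin{itemize}
\item Suppose that $v,v'\in\calI$. Then $u\in\calI$ by~\eqref{eq:lower}, so $u$ is an
inner face, and $v,v'$ are next to it around a black vertex. Thus~\eqref{eq:start}
applies.
\item Suppose instead that, say, $v\in\calU$. Then $\{u,u',v\}$ is an upper triangle
of the octahedron with top $v$. So $\psi$ is affine on it, and $x(u)\ne x(u')$. If
$v'\in\calU$, then $\psi$ is affine on $\{u,u',v'\}$ for the same reason. If
$v'\in\calI$, then $u,u'\in\calI$ by~\eqref{eq:lower}. In that case $u,u',v'$ are the
three faces around a black vertex, and $\psi$ is affine on them by~\eqref{eq:start}.
An affine function is determined by its values at $x(u)$ and $x(u')$, so $\psi$ is
affine on the whole tetrahedron.
\end{itemize}

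Now let $S_+$ be the set of points of $\Omega$ that have $\lambda=0$ and project to
NW. We claim that $\psi=\ell_{b_+}\circ x$ on $S_+$. A face $f\in S_+$ is open, so
$b_+\in B_f$ and the claim holds at $f$. If $q\in S_+\cap\calU$, then $q-e_3-e_1$ and
$q-e_3+e_2$ are also in $S_+$, and they form an upper triangle with $q$. Since $x$
takes distinct values at these two points, the claim passes from them to $q$. It
follows on all of $S_+$ by induction on the height.

In the same way, using the other upper triangle, $\psi=\ell_{b_-}\circ x$ on the set
$S_-$ defined with SE in place of NW. The apex $p$ belongs to both sets.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Give the face $(i,j)$ the weight $j$. The entry of $K$ at an edge is then $\pm1$ if
that edge separates two rows, and $0$ otherwise. By Lemma~\ref{lem:rows} we get
$D=\pm1$ for these weights, so $D$ is not the zero polynomial.

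If $x$ is finite on $\Omega$, Propositions~\ref{prop:minors}
and~\ref{prop:propagation} give
\[
  N(a)-x(p)D(a)=0,
\]
which is the theorem in this case.

In general, pick $s\in\C$ outside the finite set $x(\Omega)$, and let
$\mu(z)=1/(z-s)$. Then $\mu\circ x$ is a solution that is finite on $\Omega$. The
translation $a\mapsto a-s$ changes $(N,D)$ into $(N-sD,D)$, by
Proposition~\ref{prop:minors} and because the entries of $K$ are differences. The
inversion $a\mapsto a^{-1}$ exchanges the homogenized $N$ and $D$ up to a common
sign, by~\eqref{eq:ND}. So if $Y(G,a)$ is defined, then $Y(G,\mu(a))$ is defined and
equals $\mu(Y(G,a))$. The finite case gives $\mu(x(p))=\mu(Y(G,a))$, hence
$x(p)=Y(G,a)$. \qed

\begin{remark}
It follows that $Y(G_p,a)$ is the rational function obtained by iterating the
recurrence on indeterminates. Indeed, $x(i,j,k)=i+2j+3k$ is a solution, and at this
solution each equation~\eqref{eq:cleared} determines $x_{e_3}$ uniquely. All nearby
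initial data therefore extend to functions on $\Omega$ satisfying~\eqref{eq:cleared}.
So the two rational functions agree on a nonempty open set, and they are equal.
\end{remark}

\end{document}
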